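\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Constructing abelian schemes over four-punctured lines]{Constructing abelian schemes of $\mathrm{GL}_2$-type over four-punctured lines from isogenies and the Picard--Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zuo proved that every four-punctured complex projective line carries infinitely many non-isotrivial abelian schemes of $\mathrm{GL}_2$-type with local monodromy of type-$(1/2)_\infty$. We give an elementary proof, by showing that the Jacobians of Mestre's hyperelliptic pencils $y^2=F(x)-tG(x)^2$ have the required properties. Their rank-$2$ eigen local systems are pairwise non-isomorphic. The same equations apply when the punctures move, and so lead to algebraic solutions of the Painlev\'e VI equation.
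\end{abstract}

\maketitle

\section{\bf Introduction}

We work over $\mathbb C$. Let $f\colon A\to S$ be an abelian scheme of relative dimension $g$ with a polarization $\mu$, and let $K$ be a number field of degree $g$. One says that $A$ is \emph{of $\mathrm{GL}_2(K)$-type}, or \emph{of $\mathrm{GL}_2$-type}, if the ring of integers $\mathcal O_K$ embeds in $\mathrm{End}(A/S)$ compatibly with $\mu$, meaning that its image is fixed pointwise by the Rosati involution. The stalks of $R^1f_*\mathbb Q$ then have dimension $2$ over $K$, and the $g$ embeddings of $K$ in $\overline{\mathbb Q}$ give a decomposition
\[
R^1f_*\overline{\mathbb Q}=\bigoplus_{i=1}^g\mathbb L_i
\]
into \emph{eigen local systems} of rank $2$.

Our base will be
\[
U=\mathbb P^1\setminus D,\qquad D=\{0,1,\lambda,\infty\},\qquad \lambda\in\mathbb C\setminus\{0,1\}.
\]
Semistable families over such a base are rare: by Beauville \cite{Be82}, only six semistable elliptic surfaces over $\mathbb P^1$ have exactly four singular fibres. Yang and Zuo found that one sign at $\infty$ changes the picture. Following them, we call a rank-$2$ local system on $U$ \emph{of type-$(1/2)_\infty$} if its local monodromy has eigenvalues $\{1,1\}$ at $0,1,\lambda$ and $\{-1,-1\}$ at $\infty$. The first sentence of the next statement is their main theorem \cite[Theorem 1.3]{YZ1}.

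\begin{theorem}\label{thm:main}
For every $\lambda\in\mathbb C\setminus\{0,1\}$, the curve $U$ carries infinitely many non-isotrivial abelian schemes of $\mathrm{GL}_2$-type all of whose eigen local systems are of type-$(1/2)_\infty$.

More precisely, for each odd prime $p=2g+1$ there are $F,G\in\mathbb C[x]$, of degrees $p$ and $g$, such that
\begin{equation}\label{equ:pencil}
X_t\colon\quad y^2=F(x)-t\,G(x)^2,\qquad t\in U,
\end{equation}
is a smooth family of curves of genus $g$, and the relative Jacobians $A_p\to U$ have the following properties.
\begin{enumerate}
\item With its principal polarization, $A_p$ is of $\mathrm{GL}_2(K)$-type for $K=\mathbb Q(\cos\frac{2\pi}{p})$.
\item On each eigen local system of $A_p$, the local monodromy is conjugate to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ at $0,1,\lambda$ and to $-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ at $\infty$. In particular $A_p$ is not isotrivial.
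\item The eigen local systems of $A_3,A_5,A_7,A_{11},\dots$, taken all together, are irreducible and pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

Parts (1) and (2) already imply the first sentence, since the $A_p$ have different dimensions. Part (3) shows that we obtain infinitely many local systems as well. This would fail if one merely tensored a single elliptic family with various rings of integers.

Now let $\lambda$ vary in $M_{0,4}=\mathbb P^1\setminus\{0,1,\infty\}$, and let $S_{0,4}\to M_{0,4}$ be the family of the curves $U$. Since the construction is given by equations, it also yields \cite[Theorem 1.4 and Corollary 1.5]{YZ1}.

\begin{theorem}\label{thm:mainII}
For each odd prime $p$ there are a finite \'etale cover $\widetilde M_{0,4}\to M_{0,4}$ and an abelian scheme of $\mathrm{GL}_2(\mathbb Q(\cos\frac{2\pi}{p}))$-type over
\[
\widetilde S_{0,4}=\widetilde M_{0,4}\times_{M_{0,4}}S_{0,4}
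\]
whose restriction to each fibre of $\widetilde S_{0,4}\to\widetilde M_{0,4}$ is a family $A_p$ as in Theorem \ref{thm:main}.
\end{theorem}

As in \cite{YZ1}, an algebraic solution of Painlev\'e VI is understood here in terms of monodromy: it is an isomonodromic family of rank-$2$ local systems on four-punctured lines, parametrized by a finite \'etale cover of $M_{0,4}$.

\begin{corollary}\label{cor:PVI}
The eigen local systems of the abelian schemes in Theorem \ref{thm:mainII} form infinitely many algebraic solutions of Painlev\'e VI of type-$(1/2)_\infty$.
\end{corollary}

The proof of Yang and Zuo, outlined in \cite{YZ1} and carried out in \cite{YZ2}, builds the families over finite fields and then lifts them. It uses the Higgs--de Rham flow, Abe's theorem on companions, Yu's count of local systems, Drinfeld's work on the Langlands correspondence and logarithmic deformation theory.

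The closest earlier proof, and the simplest we know, is that of Lam and Litt \cite{LL}. They apply Katz's middle convolution to the direct images of torsion rank-one local systems on the elliptic curve branched over $D$. The local monodromy is read off from a result of Dettweiler and Reiter \cite{DR}, and irreducibility and the invertibility of the convolution come from Katz's theory \cite{Ka}. This gives local systems inside the cohomology of explicit families of curves, from which abelian schemes with $\mathcal O_K$-action can then be extracted. Here the abelian scheme is the whole Jacobian of \eqref{equ:pencil}, so nothing has to be extracted, and no convolution or Hodge theory is needed. The local monodromy comes from four nodal curves, and the local systems are told apart by a permutation of the roots of $F-tG^2$. Both pairs of authors also classify the motivic objects of type-$(1/2)_\infty$ in terms of torsion points (see \cite[Theorem 1.8]{YZ1}). We neither use nor reprove that separate result.

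The curves \eqref{equ:pencil} and their real multiplication are due to Mestre \cite{Me}; see also Diem and Scholten \cite[\S2]{DS}. Subsections \ref{sub:pencil} and \ref{sub:RM} reprove what we need of this construction. The auxiliary family $Y$ used there is also the family of Lam and Litt, with multiplication by an integer replaced by a cyclic isogeny. Beauville \cite{Be81} used maps with simple ramification to produce pencils with nodal fibres, and Darmon \cite{Da} used hyperelliptic curves with real multiplication to realize rank-$2$ local systems on the three-punctured line. Studying a hyperelliptic Jacobian through the permutations of its branch points is a familiar method, used for instance by Zarhin \cite{Za}. The Painlev\'e solutions themselves are known, and \cite{LL} traces them to Hitchin \cite{Hi}. The contribution of this note is to show that Mestre's pencils give a direct proof of the theorem of Yang and Zuo.

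\section{\bf Proof of Theorem \ref{thm:main}}

The idea is visible in the Legendre family $y^2=x(x-1)(x-t)$. At $t=0$ and $t=1$ two branch points collide, so the fibre is nodal and the monodromy is unipotent. The same happens at $t=\infty$ once the right-hand side is divided by $t$. This rescales $y$ by $\sqrt t$, which accounts for a sign in the monodromy. So we look for a pencil of polynomials of large degree whose roots collide only over $D$, and only in pairs. There are four steps:
\begin{itemize}
\item an isogeny of degree $p$ provides such a pencil;
\item translation by its kernel provides the endomorphisms;
\item the Picard--Lefschetz formula gives the local monodromy;
\item reduction modulo $2$ distinguishes the eigen local systems.
\end{itemize}

\subsection{\bf Constructing the pencil from an isogeny.}\label{sub:pencil}

Let $C_\lambda$ be the elliptic curve $v^2=z(z-1)(z-\lambda)$, and let $\pi\colon C_\lambda\to\mathbb P^1$ be the function $z$. It is the quotient by $\pm1$, and $\pi^{-1}(D)=C_\lambda[2]$. Choose an isogeny $\psi\colon C'\to C_\lambda$ of degree $p=2g+1$, that is, a sublattice of index $p$ in the period lattice. Let $Q$ generate its kernel. Let $x\colon C'\to\mathbb P^1$ be a quotient by $\pm1$ with $x(0)=\infty$. The function $h=\pi\circ\psi$ is even and has degree $2p$, so $h=\varphi\circ x$ for a rational function $\varphi$ of degree $p$:
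\[
\xymatrix@C=2cm{
C'\ar[r]^{\psi}\ar[d]_{x}\ar[dr]^{h} & C_\lambda\ar[d]^{\pi}\\
\mathbb P^1\ar[r]_{\varphi} & \mathbb P^1.
}
\]

\begin{lemma}\label{lem:fibres}
For every $P\in C'$ there is an equality of divisors
\begin{equation}\label{equ:fibre}
\varphi^*\big(h(P)\big)=\sum_{j=-g}^{g}\big(x(P+jQ)\big).
\end{equation}
The fibre of $\varphi$ over a point of $U$ consists of $p$ simple points. The fibre over a point of $D$ consists of one simple point and $g$ double points.
\end{lemma}

\begin{proof}
Both sides of \eqref{equ:fibre} pull back under $x$ to $\sum_j\big((P+jQ)+(-P-jQ)\big)$, so they are equal. The terms with indices $j\neq k$ coincide exactly when $2P+(j+k)Q=0$. If $h(P)\in U$, then $2\psi(P)\neq0$ and this never happens. As $p$ is odd, $\psi$ is bijective on $2$-torsion, so each point of $D$ is $h(P)$ for some $P$ with $2P=0$. For such $P$ the condition reads $k=-j$.
\end{proof}

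Taking $P=0$ shows that $\varphi$ has a simple pole at $\infty$ and double poles at the $g$ distinct points $x(Q),\dots,x(gQ)$. Therefore
\[
\varphi=\frac{F}{G^2},\qquad G(x)=\prod_{j=1}^g\big(x-x(jQ)\big),
\]
where $F$ is a polynomial of degree $p$ prime to $G$. These are the polynomials in \eqref{equ:pencil}.

We always complete a curve $y^2=H(x)$, with $\deg H\leq 2g+2$, to a double cover of $\mathbb P^1$ by means of the second chart $(1/x,\,y/x^{g+1})$. For $t\in\mathbb C$, the branch divisor of $X_t$ is then $(\infty)+\varphi^*(t)$. For $t\in U$ it consists of $2g+2$ distinct points. Thus \eqref{equ:pencil} defines a smooth projective family $X\to U$ of connected curves of genus $g$. The relative Jacobian of such a family is an abelian scheme with a canonical principal polarization \cite[\S9.4]{BLR}. We put $A_p=\mathrm{Pic}^0_{X/U}$.

\subsection{\bf Constructing the real multiplication, following Mestre.}\label{sub:RM}

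In terms of $w=y/G(x)$, the equation of $X_t$ is $w^2=\varphi(x)-t$. Let $Y$ be the normalized double cover of $C'\times U$ given by
\[
w^2=h(P)-t.
\]
For $t\in U$ the function $h-t$ has $2p$ simple zeros, and its poles are the points of $\ker\psi$, all double. So the branch locus is \'etale over $U$, and $Y\to U$ is a smooth projective family of connected curves. Define
\[
\sigma\colon Y\to Y,\quad (P,w)\mapsto(P+Q,w),
\qquad\qquad
q\colon Y\to X,\quad (P,w)\mapsto(x(P),w).
\]
Then $\sigma$ is an automorphism over $U$. The map $q$ is a finite morphism of degree $2$, since $X$ and $Y$ are the normalizations of $\mathbb P^1\times U$ in their function fields. Using pullback and norm on relative Jacobians, set
\[
\alpha_j=q_*\,\sigma^j_*\,q^*\in\mathrm{End}(A_p/U),\qquad j\in\mathbb Z.
\]

\begin{lemma}\label{lem:relations}
We have $\alpha_0=2$, $\alpha_{-j}=\alpha_j$, $\alpha_1\alpha_j=\alpha_{j+1}+\alpha_{j-1}$ and
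\[
1+\alpha_1+\dots+\alpha_g=0.
\]
\end{lemma}

\begin{proof}
It is enough to check this on each fibre $X_t$, and there on divisors of degree zero that avoid a given finite set. Fix $c\in\mathbb C$ with $c^2+t\in U$, which excludes finitely many values. For $P\in C'$ with $h(P)=c^2+t$, write $[P]=q(P,c)$. Then $[-P]=[P]$ and $q^*[P]=(P,c)+(-P,c)$, so that
\[
\alpha_j[P]=[P+jQ]+[P-jQ].
\]
The first three relations follow at once. Moreover
\[
(1+\alpha_1+\dots+\alpha_g)[P]=\sum_{j=-g}^g[P+jQ],
\]
and by \eqref{equ:fibre} this is the fibre over $c$ of the degree $p$ map $w\colon X_t\to\mathbb P^1$. All fibres of $w$ are linearly equivalent. Hence $1+\alpha_1+\dots+\alpha_g$ sends divisors of degree zero to principal divisors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\zeta=e^{2\pi i/p}$. The field $K=\mathbb Q(\zeta+\zeta^{-1})$ has degree $g$, and $\mathcal O_K=\mathbb Z[\zeta+\zeta^{-1}]$ by \cite[Proposition 2.16]{Wa}. Define $c_j\in\mathbb Z[u]$ by $c_0=2$, $c_1=u$ and $c_{j+1}=uc_j-c_{j-1}$. Then
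\[
c_j(\zeta+\zeta^{-1})=\zeta^j+\zeta^{-j},\qquad c_j(\alpha_1)=\alpha_j .
\]
The polynomial $1+c_1+\dots+c_g$ is monic of degree $g$ and vanishes at $\zeta+\zeta^{-1}$, so it is the minimal polynomial of that number. It vanishes at $\alpha_1$ by Lemma \ref{lem:relations}. Thus $\zeta+\zeta^{-1}\mapsto\alpha_1$ defines a ring homomorphism $\mathcal O_K\to\mathrm{End}(A_p/U)$. It is injective because every nonzero ideal of $\mathcal O_K$ contains a nonzero integer. For the canonical polarizations, $q_*$ is adjoint to $q^*$ and $\sigma_*$ is adjoint to $\sigma_*^{-1}$. So the Rosati involution sends $\alpha_1$ to $\alpha_{-1}=\alpha_1$.
\end{proof}

\subsection{\bf Computing the local monodromy via the Picard--Lefschetz formula.}\label{sub:PL}

We recall the classical formula; see \cite[Chapter X, \S9]{ACG}. Consider a proper flat family of connected curves $Z_s$ over a disc, smooth for $s\neq0$, such that $Z_0$ has only nodes as singularities. Near the $i$-th node the family has an equation $ab=s^{k_i}$ with $k_i\geq1$. Topologically, $Z_0$ is obtained from a nearby fibre by contracting disjoint simple closed curves $\delta_i$, one for each node. The monodromy on $H^1(Z_s,\mathbb Z)\simeq H_1(Z_s,\mathbb Z)$ is
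\[
T(v)=v+\varepsilon\sum_i k_i\langle v,\delta_i\rangle\,\delta_i,
\]
where $\langle\ ,\ \rangle$ is the intersection form and the sign $\varepsilon$ depends only on orientation conventions.

\begin{lemma}\label{lem:PL}
If $Z_0$ has a node whose removal leaves it connected, then $(T-1)^2=0$ and $T\neq1$.
\end{lemma}

\begin{proof}
The $\delta_i$ are disjoint, so $(T-1)^2=0$. The curve belonging to the given node does not separate $Z_s$, so it has nonzero intersection number with some class $v$. Then $\langle v,Tv\rangle=\varepsilon\sum_ik_i\langle v,\delta_i\rangle^2\neq0$, whereas $\langle v,v\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $e\in D$, let $T_e$ be the local monodromy at $e$ on $V=H^1(X_t,\mathbb Q)=H^1((A_p)_t,\mathbb Q)$.

\smallskip
{\bf Case 1: $e\in\{0,1,\lambda\}$.} Equation \eqref{equ:pencil} extends the family across $t=e$. By Lemma \ref{lem:fibres} the special fibre is
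\[
y^2=(x-a_e)\,G_e(x)^2,
\]
where $G_e$ has degree $g$ and distinct roots, none equal to $a_e$. This curve is irreducible, and its singularities are $g\geq1$ nodes. By Lemma \ref{lem:PL}, $T_e$ is unipotent and different from $1$.

\smallskip
{\bf Case 2: $e=\infty$.} Put $s=1/t$, and consider near $s=0$ the family
\[
Z_s\colon\quad \tilde y^{\,2}=sF(x)-G(x)^2 .
\]
The branch divisor of $Z_0$ has degree $2g+2$. It consists of the $g$ roots of $G$ and the point $\infty$, each counted twice. So $Z_0$ is the union of two copies $\tilde y=\pm\sqrt{-1}\,G(x)$ of $\mathbb P^1$, meeting transversally in $g+1\geq2$ points. By Lemma \ref{lem:PL}, the monodromy $T$ of this family is unipotent and different from $1$.

For $s\neq0$, the substitution $\tilde y=\sqrt s\,y$ identifies $X_{1/s}$ with $Z_s$. When $s$ goes once around $0$, this identification changes by the hyperelliptic involution, which acts on $H^1$ as $-1$. Hence $T_\infty=-T$.

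\smallskip
Thus $T_0$, $T_1$, $T_\lambda$ and $-T_\infty$ are nontrivial unipotent operators on $V\simeq K^2$. They are $K$-linear, because $\mathcal O_K$ acts on $A_p$ over $U$. Each is therefore conjugate in $\mathrm{GL}_2(K)$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The eigen local systems arise from $V$ by extending scalars along the embeddings $K\to\overline{\mathbb Q}$, so they all have the stated local monodromy. Finally, an isotrivial family has finite monodromy, while $T_0$ has infinite order.
\end{proof}

\subsection{\bf Distinguishing the eigen local systems by reduction modulo $2$.}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
A rank-one subsystem of an eigen local system would have local monodromies $1,1,1,-1$. This is impossible, as their product must be $1$. So the eigen local systems are irreducible.

Fix $t\in U$. For $\gamma\in\pi_1(U,t)$, let $\chi_{p,\gamma}\in\mathbb Z[u]$ be the characteristic polynomial of $\gamma$ on $H^1(X_t,\mathbb Z)$, where $X$ is the family attached to $p$. Let $r_1,\dots,r_p$ be the roots of $F-tG^2$. As for any hyperelliptic curve of odd degree, the $\mathbb F_2$-vector space $H^1(X_t,\mathbb F_2)=\mathrm{Pic}(X_t)[2]$ is generated by the classes of the divisors $(r_i,0)-(\infty)$, with the single relation that their sum is zero \cite[Chapter IIIa, \S2]{Mu}. So if $\gamma$ permutes the roots in cycles of lengths $n_1,\dots,n_m$, then
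\begin{equation}\label{equ:mod2}
(u-1)\,\chi_{p,\gamma}(u)\equiv(u^{n_1}-1)\cdots(u^{n_m}-1)\pmod 2.
\end{equation}

The roots form a fibre of the connected covering $\varphi^{-1}(U)\to U$, so $\pi_1(U,t)$ permutes them transitively. A transitive group of permutations of $p$ letters has order divisible by $p$, and hence contains a $p$-cycle. Choose $\gamma$ acting as a $p$-cycle. By \eqref{equ:mod2}, the roots of $\chi_{p,\gamma}$ in $\overline{\mathbb F}_2$ are the primitive $p$-th roots of unity, each occurring once. For an odd prime $p'<p$, the same formula for $p'$ shows that every root of $\chi_{p',\gamma}$ in $\overline{\mathbb F}_2$ has multiplicative order at most $p'$.

Consequently the discriminant of $\chi_{p,\gamma}$ and its resultant with $\chi_{p',\gamma}$ are odd, hence nonzero. So an eigenvalue of $\gamma$ on one eigen local system of $A_p$ occurs on no other eigen local system of $A_p$, and on no eigen local system of any $A_{p'}$ with $p'<p$. This proves (3) and completes the proof of Theorem \ref{thm:main}.
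\end{proof}

\section{\bf Proof of Theorem \ref{thm:mainII} and Corollary \ref{cor:PVI}}

\begin{proof}[Proof of Theorem \ref{thm:mainII}]
We only need to choose $\psi$, $Q$ and $x$ in a family. Let $\widetilde M_{0,4}$ be a connected component of the variety of triples $(\lambda,R,R')$, where $(R,R')$ is a basis of $C_\lambda[p]$. It is finite \'etale over $M_{0,4}$. Let $C\to\widetilde M_{0,4}$ be the family of the curves $C_\lambda$, and put $C'=C/\langle R\rangle$. Multiplication by $p$ on $C$ induces an isogeny $\psi\colon C'\to C$ of degree $p$, whose kernel is generated by the image $Q$ of $R'$. The function
\[
x(P)=\sum_{j=-g}^{g}\pi(P+jR)
\]
on $C$, familiar from V\'elu's formulas, descends to $C'$. On each fibre of $C'$ it is even, and its only pole is a double pole at the origin. So it identifies $C'/\pm1$ with $\mathbb P^1\times\widetilde M_{0,4}$.

The coefficients of $G$ are now regular functions on $\widetilde M_{0,4}$. The same is true of $F$, because $F(x)=G(x)^2h$ is an even function on $C'$ that is regular away from the zero section. The formulas of Subsections \ref{sub:pencil} and \ref{sub:RM} therefore define $X$, $Y$, $q$ and $\sigma$ over $\widetilde S_{0,4}$, and with them the endomorphisms $\alpha_j$ of $\mathrm{Pic}^0_{X/\widetilde S_{0,4}}$. The relations of Lemma \ref{lem:relations} and the invariance under the Rosati involution hold on every fibre, hence globally. So this abelian scheme is of $\mathrm{GL}_2(K)$-type, and over each point of $\widetilde M_{0,4}$ it is by construction a family $A_p$.
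\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PVI}]
The map $\widetilde S_{0,4}\to\widetilde M_{0,4}$ is a topological fibre bundle. So the restrictions to its fibres of an eigen local system on $\widetilde S_{0,4}$ form an isomonodromic family, which is of type-$(1/2)_\infty$ by Theorem \ref{thm:main}(2). Each such family has finitely many members over a given $\lambda$. By Theorem \ref{thm:main}(3), infinitely many different families occur as $p$ varies.
\end{proof}

\end{document}
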